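\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{{\bf X}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bc}{{\bf c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Leb}{{\rm Leb}}
\newcommand{\cvd}{l^2_{\searrow}}
\newcommand{\cvt}{l^3_{\searrow}}
\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\erem}{\hfill$\diamond$\medskip}

\begin{document}
\title{A short proof that L\'evy-type processes encode\\
the eternal multiplicative coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the multiplicative coalescent, two blocks merge at a rate equal to the
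product of their masses. Limic proved that each non-constant extreme eternal
version can be read from one path of a L\'evy-type process: add a linear drift
$t$, and list the lengths of the excursions above past minima. Her proof takes
a scaling limit of random graph explorations, and depends on the excursion
analysis of Aldous and Limic (1998).

We give a short proof for all values of the parameters, which needs neither
ingredient. After an exponential change of measure the increments of the
L\'evy-type process are exchangeable, and so are those of its first passage
times. It follows that, given their lengths, the excursions lie at independent
exponential depths. This is the property isolated by Armend\'ariz and by Martin
and R\'ath. One Jacobian then identifies the merger times of the excursions
with the connection times of a random graph. The existence of the eternal
versions is obtained along the way.
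\end{abstract}

\section{Introduction}
\subsection{The multiplicative coalescent}
Let $\cvd$ and $\cvt$ be the sets of non-increasing non-negative sequences that
are square summable and cube summable, respectively. We equip $\cvd$ with the
$l^2$ norm $\|\cdot\|$.

Take a finite or countable square summable family $\bx$ of masses $x_i>0$. Give
each pair $\{i,j\}$ an independent exponential (rate $x_ix_j$) clock, and let
$G(q)$ be the graph whose edges are the pairs that have rung by time $q$. The
mass of a set of vertices is the sum of their $x_i$. Aldous
(\cite{Ald}, Section 1.5 and Proposition 5) showed that the ranked masses of the
components of $G(q)$, $q\geq0$, form a Markov process with values in $\cvd$.
This is the {\em multiplicative coalescent} started from $\bx$. Its construction
is the only result about the coalescent that we take from the literature.

\subsection{Eternal versions}
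A multiplicative coalescent indexed by $t\in\R$ is called {\em eternal}. The
transition kernel being fixed, its law is determined by its one-dimensional
marginals. Following Aldous and Limic \cite{AL}, put
$$
{\cal I}:=\big((0,\infty)\times\R\times\cvt\big)\cup
\big(\{0\}\times\R\times(\cvt\setminus\cvd)\big).
$$
For $(\kappa,\tau,\bc)\in{\cal I}$ define the {\em L\'evy-type process}
\begin{equation}\label{EW}
W^{\kappa,\tau,\bc}(s):=\kappa^{1/2}W(s)+\tau s-\tfrac12\kappa s^2
+\sum_{j:\,c_j>0}\big(c_j1_{(\xi_j\leq s)}-c_j^2s\big),\quad s\geq0,
\end{equation}
where $W$ is a standard Brownian motion, $\xi_j$ is exponential (rate $c_j$),
and all of these are independent. The $j$th summand is the martingale
$c_j1_{(\xi_j\leq s)}-c_j^2(s\wedge\xi_j)$, of variance at most $c_j^3s$, minus
the increasing process $c_j^2(s-\xi_j)^+$, of mean at most $c_j^3s^2/2$. So the
series converges locally uniformly in probability, and (\ref{EW}) is c\`adl\`ag
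with no negative jumps.

Fix $(\kappa,\tau,\bc)\in{\cal I}$, and for all $t\in\R$ set
$$
Y^t(s):=W^{\kappa,-\tau,\bc}(s)+ts,\qquad
L^t(s):=-\inf_{u\leq s}Y^t(u),\qquad B^t:=Y^t+L^t.
$$
Thus $B^t$ is the reflected process $B^{\kappa,t-\tau,\bc}$ of \cite{AL,Lim}.
One writes $\mu(\kappa,\tau,\bc)$ for the law of the eternal multiplicative
coalescent whose state at each time $t$ is distributed as the ranked excursion
lengths of $B^t$. It is proved in \cite{AL} that this law exists, and that these
are all the non-constant extreme eternal laws. We will use neither fact.

\subsection{The main result}
There are two ways to delimit an excursion. Let $\bX(t)$ be the ranked lengths
of the maximal intervals on which $L^t$ is constant; this is the convention of
\cite{MR}, Section 2. Let $\bX^\circ(t)$ be the ranked lengths of the maximal
open intervals on which $B^t>0$. The two differ only in whether an excursion is
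cut where the path touches its past minimum without going below it.

\begin{Theorem}\label{Tmain}
For every $(\kappa,\tau,\bc)\in{\cal I}$, the process $(\bX(t),\,t\in\R)$ is a
c\`adl\`ag realization of $\mu(\kappa,\tau,\bc)$. Almost surely
$\bX^\circ(t)=\bX(t)$ at all continuity times of $\bX$, and any fixed $t$ is
almost surely such a time.
\end{Theorem}

This is the main theorem of Limic (\cite{Lim}, Theorem 2 of the preprint). The
second sentence shows that both conventions give the law
$\mu(\kappa,\tau,\bc)$. It is $\bX$ that takes the right-continuous value at the
instant of a merger; see the remark closing Section \ref{S:C}.

\subsection{Comments on the literature and related work}
The standard case $(\kappa,\tau,\bc)=(1,0,{\bf 0})$ of Theorem \ref{Tmain}
answers a question of Aldous \cite{Ald}. It was found by Armend\'ariz \cite{Arm},
and the first published proof is by Broutin and Marckert \cite{BM}, who explore
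the random graph in Prim's order. Limic \cite{Lim} treats the general case. She
couples simultaneous breadth-first walks to a diagram of lines from Uribe Bravo's
thesis \cite{Uri}, and proves a functional limit theorem for the walks. She then
appeals to the convergence of excursion lengths in $\cvd$ (\cite{AL}, Sections
2.5--2.6) and to the Feller property.

The work closest to ours is that of Martin and R\'ath \cite{MR}, and we follow
their two-step plan, which they trace back to Armend\'ariz. First, excursions
placed at independent exponential depths evolve under a growing drift as a
multiplicative coalescent. Second, the excursions of (\ref{EW}) are so placed.
The first step is Theorem 2.8 of \cite{MR}, proved there in Sections 3--5 within
a more general theory that allows deletion of blocks. The second is their Claim
6.4, whose proof they only sketch. They attribute the Brownian case of it to
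Aldous (\cite{Ald}, equation (72)).

Our contribution is a short and complete proof of each step. For the first we
work with merger times of pairs, which pass from finitely to infinitely many
blocks with no estimate in $\cvd$. For the second we argue directly on the path
of (\ref{EW}). No discrete model has to converge to it, no local property of its
excursions has to be known, and the cases $\kappa>0$ and $\kappa=0$ are treated
together.

Two ideas behind the second step have well-known antecedents. Removing the
inhomogeneous drift by an exponential change of measure is familiar from
\cite{Ald} in the Brownian case, and from Conchon-Kerjan and Goldschmidt
\cite{CG} in the stable case. Processes with exchangeable increments were used to
encode {\em additive} coalescents by Bertoin \cite{Ber} and Miermont \cite{Mie}.
We also need a classical theorem of Kallenberg \cite{Kal}, and include its short
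proof.

\medskip
Section \ref{S:UD} carries out the first step. The change of measure is
introduced in Section \ref{S:EX}, and Section \ref{S:EL} derives the second step
from it. Theorem \ref{Tmain} is proved in Section \ref{S:C}, and Section
\ref{S:Q} lists two questions.

\section{Merger times in Uribe's diagram}\label{S:UD}
Let $\bx$ be a finite or countable square summable family of positive masses.
Place block $i$ at an exponential (rate $x_i$) {\em level} $a_i$, independently
over $i$. The levels are almost surely distinct. The mass below any level $A$ is
finite, since its mean is at most $A\|\bx\|^2$. For $q\geq0$ define
\begin{equation}\label{Eh}
g_i:=\sum_{l:\,a_l<a_i}x_l,\qquad
h_i(q):=\sup_{l:\,a_l\leq a_i}(a_l-qg_l).
\end{equation}
For finite $\bx$ the graphs of the $h_i$ form the diagram of \cite{Uri}: each
block descends at a speed equal to the mass below it, and blocks that meet stay
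together.

If $a_i<a_j$, then $h_i(q)=h_j(q)$ if and only if
$$
\phi_{ij}(q):=\sup_{k:\,a_i<a_k\leq a_j}(a_k-qg_k)
-\sup_{l:\,a_l\leq a_i}(a_l-qg_l)\ \leq\ 0.
$$
Here $0\leq g_l\leq g_i$ and $g_i+x_i\leq g_k\leq g_j$. So $\phi_{ij}$ is
continuous and decreases at rate at least $x_i$, starting from $a_j-a_i>0$. Call
its unique zero $\rho_{ij}=\rho_{ji}$, and put $\rho_{ii}:=0$. Then
\begin{equation}\label{Erho}
h_i(q)=h_j(q)\quad\mbox{if and only if}\quad\rho_{ij}\leq q.
\end{equation}
In the random graph with the same masses, let $\gamma_{ij}$ be the infimum of the
$q$ for which $i$ and $j$ are connected in $G(q)$.

\begin{Proposition}\label{Pmerge}
The arrays $(\rho_{ij})_{i,j}$ and $(\gamma_{ij})_{i,j}$ have the same law.
\end{Proposition}

\pf Suppose first that there are $n<\infty$ blocks. (This case is Proposition 5
of \cite{Lim}; see also \cite{Arm,MR}.) We use induction on $n$, the case $n=1$
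being trivial.

Let $S$ be the first time at which two of the lines $q\mapsto a_k-qg_k$ meet. Up
to time $S$ these lines are the $h_k$. Almost surely only one pair meets at time
$S$, say $i$ and $j$, with $a_j$ the next level above $a_i$. Put
$b_k:=a_k-Sg_k$, so that $b_i=b_j$.

Fix this pair and the order of the levels, which makes the $g_k$ constants. Then
$(S,(b_k)_{k\neq j})$ ranges over all positive vectors with the $b_k$ in the
prescribed order. The linear map from this vector to $(a_k)_k$ has Jacobian
$g_j-g_i=x_i$. Moreover
$$
\sum_kx_ka_k=\sum_kx_kb_k+RS,\qquad\mbox{where }\
R:=\sum_kx_kg_k=\sum_{k<l}x_kx_l
$$
does not depend on the order. The density of $(S,(b_k)_{k\neq j})$ on this event
is therefore $x_i\,e^{-RS}\prod_kx_ke^{-x_kb_k}$. Interchanging $i$ and $j$ in the
initial order leads to the same set of vectors, with the leading factor $x_i$
replaced by $x_j$. The two contributions add up to
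$$
x_ix_je^{-RS}\ \cdot\ (x_i+x_j)e^{-(x_i+x_j)b_i}
\prod_{k\neq i,j}x_ke^{-x_kb_k}.
$$
Hence $S$ is exponential (rate $R$), and independently the pair $\{i,j\}$ is
chosen with probability $x_ix_j/R$. Given these, the $n-1$ resulting blocks have
independent exponential levels, with rates equal to their masses.

Next, $h_k(S+q)=\max_{l:\,a_l\leq a_k}(b_l-qg_l)$. The term $l=j$ may be dropped,
being dominated by the term $l=i$. What remains is (\ref{Eh}) for the $n-1$
blocks at their new levels. In the graph, the first edge and its arrival time
have the law just found for $\{i,j\}$ and $S$. By lack of memory, contracting
that edge leaves the random graph process on the $n-1$ merged masses. This
completes the induction.

For infinite $\bx$, use a superscript $n$ for the objects built from the first
$n$ blocks. If $a_k\leq a_j$, then
$$
0\leq g_k-g_k^n\leq\sum_{l>n:\,a_l\leq a_j}x_l,
$$
and the bound tends to $0$. Thus $\phi^n_{ij}\to\phi_{ij}$ pointwise, and
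$\rho^n_{ij}\to\rho_{ij}$ by strict monotonicity. Also
$\gamma^n_{ij}\downarrow\gamma_{ij}$, because a path has finitely many vertices.
The identity in law passes to the limit. \qed

The following standard path count (compare \cite{Rat}, Section 2) recovers the
components from the connection times.

\begin{Lemma}\label{Lties}
Fix $q>0$. Almost surely, $\gamma_{ij}<q$ whenever $i$ and $j$ are connected in
$G(q)$, and $\gamma_{ij}>q$ whenever they are not.
\end{Lemma}

\pf The first assertion holds because almost surely no clock rings at time $q$.
For the second, condition on $G(q)$, and let $\by\in\cvd$ be its component masses.
Components $k$ and $l$ are joined by an edge during $(q,q+\eps]$ with probability
at most $\eps y_ky_l$, independently over pairs. Summing over self-avoiding paths
of components, they are connected in $G(q+\eps)$ with probability at most
$\eps y_ky_l\sum_{r\geq0}(\eps\|\by\|^2)^r$. This tends to $0$ with $\eps$. \qed

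\section{Exchangeability after a change of measure}\label{S:EX}
In this section and the next, $Y$ is any c\`adl\`ag process with $Y(0)=0$ and the
following two properties.
\begin{itemize}
\item[(H1)] Almost surely, $Y$ has no negative jumps and
$\liminf_{s\to\infty}Y(s)/s=-\infty$.
\item[(H2)] For every $\eps>0$ and $N\geq1$, with
$D_k:=Y(k\eps)-Y((k-1)\eps)$, the measure
$$
M(dy):=\exp\Big(\eps\sum_{k=1}^Nky_k\Big)\,P\big((D_1,\ldots,D_N)\in dy\big)
$$
on $\R^N$ is invariant under permutations of the coordinates.
\end{itemize}

\begin{Lemma}\label{Lhyp}
For $(\kappa,\tau,\bc)\in{\cal I}$, the process $Y=W^{\kappa,\tau,\bc}$ satisfies
(H1) and (H2).
\end{Lemma}

\pf We have ${\rm Var}\,Y(s)\leq s(\kappa+\sum_jc_j^3)$ and
$$
\frac{EY(s)}{s}=\tau-\frac{\kappa s}{2}
-\sum_{j:\,c_j>0}c_j^2\Big(1-\frac{1-e^{-c_js}}{c_js}\Big).
$$
The last sum increases to $\sum_jc_j^2$ as $s\to\infty$, and by the definition of
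${\cal I}$ this is infinite if $\kappa=0$. So $Y(s)/s\to-\infty$ in probability,
hence almost surely along a subsequence. This gives (H1).

Property (H2) is preserved by sums of independent processes, since the measures
$M$ are then convolved. It is also preserved by limits of finite-dimensional
distributions, as one sees by integrating continuous functions of compact
support. Three cases remain to be checked.

For a linear function, $M$ is a point mass on the diagonal.

For $\kappa^{1/2}W(s)-\frac12\kappa s^2$, the $D_k$ are independent normal
variables with mean $-\kappa\eps^2(k-\frac12)$ and variance $\kappa\eps$. The
factor $e^{\eps ky_k}$ raises the mean by $\kappa\eps^2k$. So $M$ is a multiple of
the law of an i.i.d.\ vector.

For $c1_{(\xi\leq s)}$ with $\xi$ exponential (rate $c$), the measure $M$ is
carried by the origin and by $c$ times the unit vectors. The $k$th of the latter
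points has weight $e^{ck\eps}(e^{-c(k-1)\eps}-e^{-ck\eps})=e^{c\eps}-1$, the same
for all $k$. \qed

Define
$$
L(s):=-\inf_{u\leq s}Y(u),\qquad T(a):=\inf\{s\geq0:Y(s)<-a\},\quad a\geq0.
$$
By (H1), $L$ is continuous and unbounded, $T(a)$ is finite, and $Y(T(a))=-a$. In
particular $T$ is strictly increasing. Let $\nu$ be the image of Lebesgue measure
under $L$, so that $\nu[0,a]=T(a)$. An atom of $\nu$ of size $x$ at $a$ is a
maximal interval of constancy of $L$, of length $x$ and at level $a$.

Fix $A>0$. For $m\geq1$, cut $[0,A]$ into the intervals $J_1:=[0,A/m]$ and
$J_r:=((r-1)A/m,rA/m]$, $2\leq r\leq m$. Let $Q_A$ be the probability, equivalent
to $P$, given by
\begin{equation}\label{EQ}
\frac{dQ_A}{dP}={\rm const}\cdot\exp\Big(-\int_0^AT(a)\,da\Big).
\end{equation}

\begin{Proposition}\label{Pexch}
Under $Q_A$, the vector $(\nu(J_1),\ldots,\nu(J_m))$ is exchangeable for every
$m$.
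\end{Proposition}

\pf Put $\delta:=A/m$. We approximate the passage times on a grid of mesh $\eps$:
let $\sigma_0:=0$ and
$$
\sigma_r:=\inf\{s\in\eps\N:\ s>\sigma_{r-1},\ Y(s)<Y(\sigma_{r-1})-\delta\}.
$$
Define the weight
$$
w_\eps:=\exp\Big(\sum_{r=1}^m\sigma_{r-1}
\big(Y(\sigma_r)-Y(\sigma_{r-1})\big)\Big)\ \leq\ 1,
$$
with $w_\eps:=0$ if one of $\sigma_1,\ldots,\sigma_m$ is infinite.

Call $(y_1,\ldots,y_n)$ a {\em descent} if its sum is less than $-\delta$ and no
shorter initial sum is. Let $\psi(y_1,\ldots,y_n)$ equal $\exp(-\eps\sum_kky_k)$
for a descent, and $0$ otherwise. Given positive integers $n_1,\ldots,n_m$ with
sum $N$, cut each $y\in\R^N$ into consecutive pieces $y^{(1)},\ldots,y^{(m)}$ of
these lengths. The event that $\sigma_r-\sigma_{r-1}=n_r\eps$ for all $r\leq m$ is
the event that all the pieces of $(D_1,\ldots,D_N)$ are descents. On it,
$$
\eps\sum_{k=1}^NkD_k=\sum_{r=1}^m\sigma_{r-1}\big(Y(\sigma_r)-Y(\sigma_{r-1})\big)
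+\sum_{r=1}^m\eps\sum_{k=1}^{n_r}kD^{(r)}_k.
$$
Consequently
$$
E\big[w_\eps;\ \sigma_r-\sigma_{r-1}=n_r\eps\mbox{ for all }r\leq m\big]
=\int\prod_{r=1}^m\psi(y^{(r)})\,M(dy).
$$
By (H2), the right side is symmetric in $n_1,\ldots,n_m$. So
$(\sigma_r-\sigma_{r-1})_{r\leq m}$ is exchangeable under the measure
$w_\eps\cdot P$.

We claim that $\sigma_r\to T(r\delta)$ and $Y(\sigma_r)\to-r\delta$ as
$\eps\to0$, for each $r\geq1$. Argue by induction. If $\sigma_r$ is finite, then
$Y(\sigma_r)<-r\delta$, so in all cases $\sigma_r\geq T(r\delta)$. By right
continuity, there are open intervals arbitrarily close to the right of
$T(r\delta)$ on which $\sup Y<-r\delta$. For small $\eps$, such an interval
contains a grid point. By the induction hypothesis it also lies to the right of
$\sigma_{r-1}$, and $Y<Y(\sigma_{r-1})-\delta$ on it. Hence
$\sigma_r\to T(r\delta)$ from above, and right continuity gives
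$Y(\sigma_r)\to-r\delta$.

By bounded convergence, $(\nu(J_1),\ldots,\nu(J_m))$ is exchangeable under
$$
\exp\Big(-\delta\sum_{r=1}^{m-1}T(r\delta)\Big)\cdot P.
$$
Apply this with $mn$ in place of $m$, and add up the coordinates in consecutive
groups of $n$. The resulting vector is again $(\nu(J_1),\ldots,\nu(J_m))$, and it
is still exchangeable. As $n\to\infty$ the Riemann sums in the exponent converge
to the integral in (\ref{EQ}), and bounded convergence finishes the proof. \qed

\section{From exchangeability to exponential levels}\label{S:EL}
We first recall the description of exchangeable random measures.

\begin{Lemma}[Kallenberg \cite{Kal}]\label{LKal}
Let $\nu$ be a finite random measure on $[0,A]$ such that
$(\nu(J_1),\ldots,\nu(J_m))$ is exchangeable for every $m$. Let
$x_1\geq x_2\geq\ldots\geq0$ be the sizes of its atoms, and $\beta A$ the mass of
its diffuse part. Then $\nu$ has the same law as
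$\beta\,\Leb+\sum_ix_i\delta_{U_i}$, where the $U_i$ are i.i.d.\ uniform on
$[0,A]$ and independent of $\nu$.
\end{Lemma}

\pf Let $\ell_1\geq\ldots\geq\ell_m$ be the ranked values of the $\nu(J_r)$, and
let $U_{(1)}<\ldots<U_{(m)}$ be the order statistics of $U_1,\ldots,U_m$. For
continuous $f$, exchangeability gives
$$
\sum_{r=1}^m\nu(J_r)f(U_{(r)})\ \stackrel{d}{=}\ \sum_{i=1}^m\ell_if(U_i).
$$
As $m\to\infty$ the left side tends to $\int f\,d\nu$, by the Glivenko--Cantelli
theorem. On the right, $\ell_i\to x_i$ for each $i$. Given $\nu$, the sum over
$i>k$ has variance at most $\|f\|_\infty^2\,\nu[0,A]^2/k$, and its mean tends to
$(\beta+A^{-1}\sum_{i>k}x_i)\int_0^Af(a)\,da$. Letting $m$ and then $k$ tend to
infinity, we see that the right side converges in probability to
$\beta\int_0^Af(a)\,da+\sum_ix_if(U_i)$. The laws of these integrals determine the
law of a random measure. \qed

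We return to the measure $\nu$ built from $Y$. Atoms of equal size will be listed
in random order, by means of independent uniform labels attached to the atoms once
and for all.

\begin{Proposition}\label{Plevels}
Assume (H1) and (H2). Then almost surely $\nu=\sum_{i\geq1}x_i\delta_{a_i}$, with
$\bx\in\cvd$ and all $x_i>0$. Given $\bx$, the $a_i$ are independent, and $a_i$ is
exponential (rate $x_i$).
\end{Proposition}

\pf By Proposition \ref{Pexch} and Lemma \ref{LKal}, the diffuse part of $\nu$ is
almost surely a multiple of Lebesgue measure on each $[0,A]$. So it equals
$\beta\,\Leb$ on $[0,\infty)$ for some random $\beta\geq0$. For every $s$,
$$
s\ \geq\ \nu[0,L(s))\ \geq\ \beta L(s)\ \geq\ -\beta Y(s),
$$
and (H1) forces $\beta=0$. Since $T$ is strictly increasing, each $[0,A]$ contains
infinitely many atoms.

Let $\bx^A$ be the ranked sizes of the atoms in $[0,A]$, and $a_i^A$ their
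positions. Under $Q_A$ and given $\bx^A$, the positions are i.i.d.\ uniform, by
Lemma \ref{LKal}. Now $\sum_ix_i^A=T(A)<\infty$, and (\ref{EQ}) reads
$$
\frac{dP}{dQ_A}={\rm const}\cdot\prod_i\exp\big(x_i^A(A-a_i^A)\big).
$$
This is a product over $i$. Therefore, under $P$ and given $\bx^A$,
\begin{equation}\label{Etrunc}
\mbox{the $a_i^A$ are independent, with densities }\
\frac{x_i^Ae^{-x_i^Aa}}{1-e^{-x_i^AA}}\ \mbox{ on }[0,A].
\end{equation}

For $A\geq1$ this gives $P(a_i^A\leq1\,|\,\bx^A)\geq1-e^{-x_i^A}$. Hence for
$\lambda>0$,
$$
Ee^{-\lambda T(1)}\ \leq\
E\exp\Big(-\sum_i\big(1-e^{-x_i^A}\big)\big(1-e^{-\lambda x_i^A}\big)\Big).
$$
As $A\to\infty$ the sum increases to the sum over all atoms of $\nu$, which is
infinite unless their sizes are square summable. So the sizes are square summable
with probability at least $Ee^{-\lambda T(1)}$. Letting $\lambda\to0$ shows that
this probability is $1$.

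All the atoms can now be ranked, as $(x_i,a_i)_{i\geq1}$. For each $k$ we have
$(x_i^A,a_i^A)_{i\leq k}=(x_i,a_i)_{i\leq k}$ once $A$ is large enough. Letting
$A\to\infty$ in (\ref{Etrunc}) shows that, given $x_1,\ldots,x_k$, the levels
$a_1,\ldots,a_k$ are independent exponentials with these rates. As $k$ is
arbitrary, the proposition follows. \qed

\section{Conclusions}\label{S:C}
We now prove Theorem \ref{Tmain}. Fix $t_0\in\R$. By Lemma \ref{Lhyp},
Proposition \ref{Plevels} applies to $Y^{t_0}=W^{\kappa,t_0-\tau,\bc}$. Given
$\bX(t_0)=\bx$, the levels $(a_i)$ are thus distributed as in Section \ref{S:UD},
whose notation we adopt. Since $\nu$ is purely atomic, $L^{t_0}$ takes the value
$a_i$ exactly on $F_i:=[g_i,g_i+x_i]$, and the intervals $F_i$ cover almost every
point of $[0,\infty)$.

\medskip
\noindent{\em The dynamics.} For $q\geq0$, interchanging two suprema gives
\begin{equation}\label{Etilt}
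L^{t_0+q}(s)=\sup_{v\leq s}\big(-Y^{t_0}(v)-qv\big)
=\sup_{u\leq s}\big(L^{t_0}(u)-qu\big).
\end{equation}
The function $u\mapsto L^{t_0}(u)-qu$ is continuous, and its maximum over $F_l$ is
$a_l-qg_l$, attained at the left endpoint. The union of the $F_l$ is dense, so
$L^{t_0+q}=h_i(q)$ on $F_i$. The image of Lebesgue measure under $L^{t_0+q}$ is
therefore $\sum_ix_i\delta_{h_i(q)}$. By (\ref{Erho}), simultaneously for all
$q\geq0$,
$$
\bX(t_0+q)\mbox{ lists the masses of the classes of the relation }\rho_{ij}\leq q.
$$
Proposition \ref{Pmerge} and Lemma \ref{Lties} now show that, given $\bX(t_0)$,
the process $(\bX(t_0+q),\,q\geq0)$ has the finite-dimensional distributions of the
multiplicative coalescent started from $\bX(t_0)$. As $t_0$ is arbitrary, $\bX$ is
an eternal multiplicative coalescent.

\medskip
\noindent{\em Regularity of paths.} We argue as in \cite{Rat}, Section 2. If
$\bz\in\cvd$ is obtained from $\by\in\cvd$ by merging blocks, then
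\begin{equation}\label{Ecomp}
\|\bz-\by\|^2\leq\|\bz\|^2-\|\by\|^2
\end{equation}
(\cite{Ald}, Lemma 17). Indeed, the partial sums of $\bz$ dominate those of $\by$,
so summation by parts gives $\sum_iy_iz_i\geq\sum_iy_i^2$, which is (\ref{Ecomp}).
In our situation
\begin{equation}\label{Enorm}
\|\bX(t_0+q)\|^2=\sum_{i,j}x_ix_j1_{(\rho_{ij}\leq q)}.
\end{equation}
Almost surely this is finite for all integer $q$, hence for all $q$. By
(\ref{Ecomp}) and dominated convergence, $\bX$ is right-continuous on
$[t_0,\infty)$. For the same reasons, its left limit at $t_0+q$, $q>0$, exists and
lists the masses of the classes of the relation $\rho_{ij}<q$. By (\ref{Enorm}),
the jump times after $t_0$ are exactly the times $t_0+\rho_{ij}$, $i\neq j$. By
Proposition \ref{Pmerge} and Lemma \ref{Lties}, a fixed time is almost surely not
among them.

\medskip
\noindent{\em The marginals.} Let $t=t_0+q$ with $q>0$. Every level $a\geq0$ is
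taken by $L^t$ at a zero of $B^t$, namely at the first passage time of $Y^t$ below
$-a$. So $L^t$ is constant on any interval on which $B^t>0$.

Conversely, let $L^{t'}$ be equal to $a$ on $[g,d]$, for some $t'<t$. For
$s\in(g,d]$ we have $Y^t(s)\geq-a+(t-t')s$. By (\ref{Etilt}) with $t'$ in place of
$t_0$, we also have $L^t(s)\geq a-(t-t')g$. Adding these,
$$
B^t(s)\geq(t-t')(s-g)>0.
$$
Taking $t'=t_0$ shows that the interior of each $F_i$ lies in a maximal open
interval on which $B^t>0$. By the two observations just made, this interval is the
same for $i$ and $j$ if $\rho_{ij}<q$, and different if $\rho_{ij}>q$. Hence
$\bX^\circ(t)=\bX(t)$ unless $t$ is a jump time of $\bX$.

Letting $t_0\to-\infty$ along the integers extends these pathwise statements to
all of $\R$. Thus $\bX$ is a c\`adl\`ag eternal multiplicative coalescent whose
marginals are those that define $\mu(\kappa,\tau,\bc)$. In particular that law
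exists, and Theorem \ref{Tmain} is proved. \qed

\noindent{\em Remark.} The distinction between $\bX$ and $\bX^\circ$ cannot be
avoided. If $\bc={\bf 0}$, then $B^t(s)$ is jointly continuous in $(t,s)$. So if
$B^t>0$ on a compact interval, the same holds for $B^{t'}$ with some $t'<t$. It
follows that $\bX^\circ(t)=\bX(t-)$ for all $t$, and $\bX^\circ$ is the
left-continuous version. \erem

\section{Two questions}\label{S:Q}
{\bf 1.} The proof uses nothing about the L\'evy-type process beyond (H1) and
(H2), both of which survive the addition of a linear drift. Any process with these
properties therefore encodes an eternal multiplicative coalescent. We have not
reproved the converse result of \cite{AL}, that every non-constant extreme eternal
law is some $\mu(\kappa,\tau,\bc)$. Can it be derived from (H2) and Kallenberg's
classification of processes with exchangeable increments?

\smallskip
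\noindent{\bf 2.} The proof of Proposition \ref{Pexch} permutes whole pieces of
the path, although we recorded only their durations. Does recording their areas as
well give an equally short treatment of the surplus edges studied in \cite{BM}, for
all parameters in ${\cal I}$?

\end{document}
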